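\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\covered}{\lessdot}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}

\title{Subarcs and forcing in type B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lattice congruences of the weak order on signed permutations are governed by a forcing order, which is known to be a subarc relation on centrally symmetric arcs.
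We give a short proof of this theorem that uses inversion sets in place of shards.
Once the position of $0$ is recorded, the subarc relation becomes inclusion of sets.
The congruences can then be constructed directly, and every forcing relation follows by repeating a single cutting rule.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro sec}
Reading's noncrossing arc diagrams~\cite{arcs} turn questions about lattice congruences of the weak order on permutations into questions about curves.
Each join-irreducible permutation is an arc, and one join-irreducible permutation forces another exactly when the first arc is a subarc of the second.
The main theorem of Barnard, Reading, and Tharp~\cite[Theorem~4.9]{BRT} is the corresponding statement for signed permutations.
In this paper, we give an elementary proof of that theorem (Theorem~\ref{main}) and of the resulting description of congruences and quotients (Corollary~\ref{cong cor}).

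Forcing in type B was first described in \cite[Theorem~7.3]{congruence}, as the transitive closure of a set of arrows.
The description by arcs appears in the work of Padrol, Pilaud, and Ritter~\cite[Theorem~114]{shardpoly}.
As reported in~\cite{BRT}, it is proved in Ritter's thesis \cite[Proposition~4.2.42]{Ritter} through the geometry of shards.
The proof in~\cite{BRT} shortens that geometry by means of a criterion for arrows between shards, which rests on the gradedness of the shard intersection order.
It then sorts the arrows into five kinds, appeals to a case check for the transitivity of the subarc relation, and builds paths of arrows in six cases.

The proof given here takes as known only the lattice property of the weak order and the standard descriptions of its cover relations and rank-two intervals.
It does not use shards, canonical join representations, or the forcing theorem in type~A.
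There are three steps.
\begin{itemize}
\item
We write signed permutations with $0$ in the middle, and record the side of an arc on which $0$ lies.
The various clauses in the definition of a subarc become one condition, which is visibly transitive (Section~\ref{arc sec}).
\item
Given a set of arcs closed under subarcs, we delete the corresponding edges from the Hasse diagram.
The components that remain are the fibers of a meet-preserving map, and by duality they form a lattice congruence (Section~\ref{cong sec}).
No classification of arrows is needed.
\item
Given an arc and a proper subarc, we cut the arc at the available point nearest to~$0$.
This cut can always be made inside a hexagon or an octagon of the weak order, and induction finishes the proof (Section~\ref{poly sec}).
\end{itemize}

Several ingredients have precedents.
The inversion sets $I(\alpha)$ in Section~\ref{cong sec} adapt Santocanale's description of join-irreducible permutations.
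Santocanale and Wehrung \cite[Section~4]{SanWeh} use that description, together with self-duality, to compute join-dependency in type~A.
Type-A arcs are written as quadruples and compared by inclusion in, for example,~\cite{AlbPil}.
Defining a meet-congruence by a set of elements goes back to Freese and Nation.
See Reading and Thummar \cite[Proposition~2.1.7]{meet}, who also describe meet-forcing in type~A by a variant of the subarc relation.
Forcing in polygons is treated in \cite[Section~9-6]{regions9}, and our hexagons and octagons correspond to the rank-two subarrangements in the proof of \cite[Proposition~4.13]{BRT}.
What we add is the use of $0$ to make the inversion-set argument work in type~B, and the rule for choosing the cut.

\section{Preliminaries}\label{prelim sec}
In this section, we fix notation and collect the standard facts that we need.
For integers $p<q$, the symbols $[p,q]$ and $(p,q)$ denote closed and open intervals of integers.
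A set $M$ of integers is \newword{sign-free} if $M\cap(-M)=\emptyset$.
In particular, a sign-free set does not contain~$0$.

\subsection{Lattices and congruences}\label{lat sec}
A \newword{congruence} on a finite lattice is an equivalence relation $\equiv$ that respects meets and joins.
Its classes are intervals.
An \newword{edge} is a cover relation $x\covered y$, and it is \newword{contracted} if $x\equiv y$.
An element $j$ is \newword{join-irreducible} if there is exactly one edge $j_*\covered j$, and $j$ is called contracted when that edge is.
We say that $j_1$ \newword{forces} $j_2$ if no congruence contracts $j_1$ without contracting~$j_2$.

A \newword{polygon} is an interval whose Hasse diagram is a cycle formed by two chains.
For us the chains will have equal length, say $a_0\covered\cdots\covered a_k$ and $b_0\covered\cdots\covered b_k$ with $a_0=b_0$ and $a_k=b_k$.
The two edges at $a_0$ are \newword{bottom edges}, the two at $a_k$ are \newword{top edges}, and the rest are \newword{side edges}.

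\begin{proposition}\label{polygon}
A congruence that contracts a bottom edge of a polygon contracts all of its side edges.
\end{proposition}
\begin{proof}
Suppose $a_0\equiv a_1$.
Joining with $b_1$ gives $b_1\equiv b_k$, and then meeting with $a_{k-1}$ gives $a_0\equiv a_{k-1}$.
Each side edge lies in $[b_1,b_k]$ or in $[a_0,a_{k-1}]$.
\end{proof}

\subsection{Signed permutations and the weak order}\label{weak sec}
We write a permutation of $[-n,n]$ as a word $\pi=\pi_{-n}\cdots\pi_0\cdots\pi_n$.
Its \newword{inversion set} $\inv(\pi)$ consists of the pairs $\pair ab$ such that $a<b$ and $b$ precedes~$a$.
The \newword{weak order} compares permutations by inclusion of inversion sets, and it is a lattice.
For this and the other standard facts in this subsection, see \cite[Chapters~2--3 and Section~8.1]{BjBr}.

The \newword{mirror image} of a word is obtained by reversing it and negating its entries.
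Mirroring acts on inversions by $\pair ab\mapsto\pair{-b}{-a}$, so it is a lattice automorphism.
Its fixed points are the \newword{signed permutations}.
They therefore form a sublattice, and this sublattice is the weak order on the Coxeter group~$B_n$.
A signed permutation has $0$ in the middle, and the entries on each side of $0$ form a sign-free set.

By a \newword{descent} of $\pi\in B_n$ we mean a string of adjacent entries of one of the forms
\[q\,p\quad\text{with $q>p$ both nonzero},\qquad\text{or}\qquad q\,0\,p\quad\text{with $q=-p>0$}.\]
A descent of the second form is \newword{central}.
The edges $\pi'\covered\pi$ of $B_n$ are obtained by reversing a central descent of $\pi$, or by reversing a noncentral descent together with its mirror image.
The inversions lost are the pairs lying within a reversed descent.

Suppose that a set $K$ occupies three adjacent positions on one side of $0$, or the five central positions, in a signed permutation.
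Rearrange $K$ in all ways that keep the word a signed permutation, making the mirror change to $-K$ in the first case.
The result is a coset of a rank-two standard parabolic subgroup, and thus a polygon: a hexagon or an octagon, respectively.
At its bottom element, $K$ is in increasing order.
Call two elements of $K\setminus\set0$ \newword{neighbors} if no element of $K\setminus\set0$ lies between them in value.
Any two neighbors are exchanged by a bottom edge, and bottom and top edges exchange only neighbors.

\section{Centrally symmetric arcs}\label{arc sec}
In this section, we state the theorem in the language of~\cite{BRT} and then encode arcs in a form better suited to the proof.

Place points $-n,\ldots,-1,1,\ldots,n$ from bottom to top on a vertical line.
A descent of $\pi\in B_n$ with ends $q>p$ defines an \newword{arc}, a curve running down from $q$ to~$p$.
A nonzero point of $(p,q)$ is to the left of the arc if it precedes the descent, and to the right if it follows.
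Together these arcs form the noncrossing arc diagram $\delta(\pi)$.
On the set of all permutations of the $2n$ points, $\delta$ is a bijection to noncrossing arc diagrams \cite[Theorem~3.1]{arcs}.
It turns mirroring into a half turn, so it matches $B_n$ with the centrally symmetric diagrams.
(Bijectivity is used only in Corollary~\ref{cong cor}.)

If $j$ is join-irreducible, then $\delta(j)$ is either a \newword{symmetric arc}, fixed by the half turn, or a \newword{symmetric pair} of arcs exchanged by it.
A pair is \newword{overlapping} if its arcs join negative points to positive points.
In that case, one of the two arcs, the \newword{right member}, lies to the right of the other.

An arc $a'$ is a \newword{restriction} of an arc $a$ if the endpoints of $a'$ lie weakly between those of $a$, and each point strictly between the endpoints of $a'$ is on the same side of both arcs.

\begin{definition}\label{subarc def}
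Let each of $A'$ and $A$ be a symmetric arc or pair.
Then $A'$ is a \newword{subarc} or \newword{subarc pair} of $A$ if some $a'\in A'$ is a restriction of some $a\in A$, subject to one proviso:
If $A'$ is an overlapping pair, then $A$ must also be an overlapping pair, and $a'$ and $a$ must be the right members.
\end{definition}

This collects the four clauses of \cite[Definitions~4.6 and~4.7]{BRT}.
When $A'$ is not overlapping, those clauses specify one member of a pair, or impose the condition on both members.
By the half-turn symmetry, this makes no difference.

\begin{theorem}\label{main}
For join-irreducible elements $j_1$ and $j_2$ of $B_n$, the element $j_1$ forces $j_2$ if and only if $\delta(j_1)$ is a subarc or subarc pair of $\delta(j_2)$.
\end{theorem}

We also obtain the following statement, which combines \cite[Corollaries~4.10 and~4.11]{BRT}.

\begin{corollary}\label{cong cor}
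A set $U$ of symmetric arcs and pairs equals $\set{\delta(j):j\not\equiv j_*}$ for some congruence on $B_n$ if and only if $U$ is closed under taking subarcs and subarc pairs.
In that case, $\delta$ is a bijection from the bottom elements of the congruence classes to the centrally symmetric noncrossing arc diagrams built from~$U$.
\end{corollary}

Both are proved at the end of Section~\ref{poly sec}.
We begin by treating $0$ like any other entry of the word.

\begin{definition}\label{label def}
The \newword{label} of a descent with ends $q>p$ is $\alpha=(p,q,L,R)$, where $L$ is the set of integers in $(p,q)$ that precede the descent and $R$ is the set of those that follow it.
Given another label $\beta=(p',q',L',R')$, we write
\[\beta\preceq\alpha\qquad\text{if}\qquad[p',q']\subseteq[p,q],\quad L'\subseteq L,\quad\text{and}\quad R'\subseteq R.\]
\end{definition}

Throughout, a label means the label of some descent of some element of $B_n$, and $\alpha$ and $\beta$ have the components named in Definition~\ref{label def}.
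The mirror image of a descent labeled $\alpha$ has label $-\alpha=(-q,-p,-R,-L)$, and we say that the edge reversing these descents \newword{carries} both $\alpha$ and $-\alpha$.
The relation $\preceq$ is a partial order, preserved by $\alpha\mapsto-\alpha$.

Every nonzero integer in $(p,q)$ is in exactly one of $L$ and $R$.
As for $0$, there are three possibilities.
We call $\alpha$ \newword{ordinary} if $0\notin(p,q)$.
We call it \newword{symmetric} if $p=-q$, in which case the descent is central, $0\notin L\cup R$, and $L=-R$.
Otherwise $0\in L\cup R$, and we call $\alpha$ \newword{overlapping}.
Forgetting $0$ turns $\set{\alpha,-\alpha}$ into a non-overlapping pair, a symmetric arc, or an overlapping pair, respectively.

\begin{proposition}\label{dictionary}
Let $A'$ and $A$ be obtained from $\set{\beta,-\beta}$ and $\set{\alpha,-\alpha}$ by forgetting~$0$.
Then $A'$ is a subarc or subarc pair of $A$ if and only if $\beta\preceq\alpha$ or $\beta\preceq-\alpha$.
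\end{proposition}
\begin{proof}
Away from $0$, the inclusions in Definition~\ref{label def} say that the arc of $\beta$ is a restriction of the arc of~$\alpha$.
At $0$, they say nothing unless $\beta$ is overlapping, and then they say that $\alpha$ is overlapping with $0$ on the same side.
It remains to see that an overlapping label with $0\in L$ gives the right member of its pair.
Its descent follows $0$, so $-p$ and $-q$ precede the descent.
One of these two integers lies in $(p,q)$, and thus in~$L$.
So an endpoint of the other arc of the pair is to the left of this arc.
\end{proof}

The signs enter the rest of the argument through the following observation.

\begin{proposition}\label{sign free}
If $\alpha$ is a label with $0\notin R$, then $R\cup\set p$ and $R\cup\set q$ are sign-free.
\end{proposition}
\begin{proof}
If $\alpha$ is ordinary, then all of $[p,q]$ is sign-free.
If $\alpha$ is overlapping, then all of $R\cup\set{p,q}$ follows~$0$.
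If $\alpha$ is symmetric, then $R\cup\set p$ follows $0$, and $-q=p\notin R$.
\end{proof}

\section{Congruences from inversion sets}\label{cong sec}
In this section, we construct a congruence from any set of labels that is closed under negation and closed downward under~$\preceq$.
For a label $\alpha$, define
\begin{align*}
I(\alpha)&=\set{\pair ab:p\le a<b\le q,\ a\notin L,\ b\notin R},\\
F_\alpha&=\set{\pi\in B_n:I(\alpha)\subseteq\inv(\pi)}.
\end{align*}
Consider the word that lists the integers below $p$, then $L$, then the descent, then $R$, then the integers above $q$, with every part but the descent increasing.
This is a permutation of $[-n,n]$, usually not a signed one, and its inversion set is $I(\alpha)$.
Since $B_n$ is a sublattice of the weak order on permutations of $[-n,n]$, we have
\begin{equation}\label{filter}
\pi\meet\sigma\in F_\alpha\quad\text{if and only if}\quad\pi\in F_\alpha\text{ and }\sigma\in F_\alpha.
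\end{equation}
Also $F_{-\alpha}=F_\alpha$, because $I(-\alpha)$ is the mirror image of $I(\alpha)$.
We say that an edge $\pi'\covered\pi$ \newword{enters} $F_\alpha$ if $\pi\in F_\alpha$ and $\pi'\notin F_\alpha$.

\begin{proposition}\label{enter}
Every edge that carries $\alpha$ enters $F_\alpha$.
Every edge that enters $F_\alpha$ carries a label $\beta\preceq\alpha$.
\end{proposition}
\begin{proof}
Suppose $\pi'\covered\pi$ carries $\alpha$.
If $\pair ab\in I(\alpha)$, then $b$ is in or before the descent of $\pi$ labeled $\alpha$, and $a$ is in or after it.
The descent is decreasing, so $b$ precedes~$a$.
Thus $\pi\in F_\alpha$, while $\pi'$ lacks the inversion $\pair pq\in I(\alpha)$.

Now suppose $\pi'\covered\pi$ enters $F_\alpha$.
Some pair in $I(\alpha)$ lies within a descent reversed by this edge.
Let $\beta$ be the label of that descent.
We first arrange that $\pair{p'}{q'}\in I(\alpha)$.
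This already holds unless the descent is $q'\,0\,p'$ and the pair is $\pair{p'}0$ or $\pair0{q'}$.
The assertion to be proved is the same for $\alpha$ and for $-\alpha$, so we may assume that the pair is $\pair{p'}0$.
Then $q>0$, $0\notin R$, and $p'\in R\cup\set p$.
By Proposition~\ref{sign free}, neither $q'=-p'$ nor $-q$ is in~$R$.
If $q'>q$, then $p'<-q$, so both $\pair{p'}q$ and $\pair{p'}{-q}$ are in $I(\alpha)$.
This puts both $q$ and $-q$ before the central descent of $\pi$, which is impossible.
Thus $q'\le q$, and $\pair{p'}{q'}\in I(\alpha)$.

We now know that $[p',q']\subseteq[p,q]$, that $p'\notin L$, and that $q'\notin R$.
If $w\in L'$, then $\pair w{q'}$ is not an inversion of $\pi$, so it is not in $I(\alpha)$, and therefore $w\in L$.
If $w\in R'$, then $\pair{p'}w$ is not an inversion of $\pi$, and in the same way $w\in R$.
\end{proof}

The next proposition allows us to say that a congruence \newword{contracts a label}.
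Its type-A counterpart is \cite[Proposition~6.4]{con_app}.

\begin{proposition}\label{same label}
A congruence that contracts one edge carrying $\alpha$ contracts every edge carrying~$\alpha$.
\end{proposition}
\begin{proof}
Let $\pi'\covered\pi$ and $\sigma'\covered\sigma$ carry $\alpha$, and suppose $\pi'\equiv\pi$.
By Proposition~\ref{enter} and~\eqref{filter}, $\pi\meet\sigma$ is in $F_\alpha$, so it is not below~$\sigma'$.
The two edges remove the same inversions, so $\pi'\meet\sigma\le\sigma'$.
Therefore $\sigma=(\pi\meet\sigma)\join\sigma'\equiv(\pi'\meet\sigma)\join\sigma'=\sigma'$.
\end{proof}

\begin{proposition}\label{construct}
Let $U$ be a set of labels such that $U=-U$ and such that $\beta\preceq\alpha\in U$ implies $\beta\in U$.
Then some congruence on $B_n$ contracts exactly the labels outside~$U$.
\end{proposition}
\begin{proof}
Delete from the Hasse diagram the edges that carry labels in $U$, and write $\pi\sim_U\sigma$ if $\pi$ and $\sigma$ are still connected.
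Define
\[f(\pi)=\set{\alpha\in U:\pi\in F_\alpha}.\]
By~\eqref{filter}, $f(\pi\meet\sigma)=f(\pi)\cap f(\sigma)$.
By Proposition~\ref{enter}, $f$ changes along the deleted edges and along no others.
In particular, $\pi\sim_U\sigma$ implies $f(\pi)=f(\sigma)$.
Conversely, if $f(\pi)=f(\sigma)$, then $f$ takes this same value at $\pi\meet\sigma$.
Being order-preserving, $f$ is then constant on saturated chains from $\pi\meet\sigma$ to $\pi$ and to $\sigma$, so $\pi\sim_U\sigma$.
Thus the classes of $\sim_U$ are the fibers of~$f$.
It follows that $\sim_U$ respects meets, and that the ends of an edge are equivalent exactly when its labels are outside~$U$.

Reversing words, without negating, complements inversion sets and so is an anti-automorphism of~$B_n$.
It takes an edge carrying $\alpha$ to an edge carrying $\alpha^*=(p,q,R,L)$.
The set $U^*=\set{\alpha^*:\alpha\in U}$ satisfies the same hypotheses as $U$, so $\sim_{U^*}$ respects meets.
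Reversal takes $\sim_{U^*}$ to $\sim_U$, so $\sim_U$ respects joins.
\end{proof}

\section{Forcing from polygons}\label{poly sec}
In this section, we show that contracting a label contracts all labels above it, and we complete the proof of the theorem.
The plan is to cut $\alpha$ at a point $r$ by moving the entry $r$ next to the descent.
Central symmetry can obstruct this move, but not when $r$ is chosen as close to $0$ as possible.

\begin{proposition}\label{cut}
If $\beta\preceq\alpha$, then every congruence that contracts $\beta$ contracts~$\alpha$.
\end{proposition}
\begin{proof}
We argue by induction on $q-p$, and we may assume that $\beta\neq\alpha$.
Negating both labels if necessary, we may also assume that $0\notin R$.
Then $0\notin R'$ as well, so Proposition~\ref{sign free} applies to both labels.

Let $X$ be the set of nonzero integers in $(p,q)\setminus(p',q')$.
Since $\beta\neq\alpha$, this set contains $p'$ or~$q'$.
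Choose $r\in X$ with $m=|r|$ as small as possible.
If both $m$ and $-m$ are in $X$, choose the sign so that $-r\notin R$, as we can because $R$ is sign-free.

We claim that $-r\notin R$ in any case.
If $-r\in R$, then $-r\notin X$ by the choice of sign, so $-r\in(p',q')$ and hence $-r\in R'$.
By Proposition~\ref{sign free}, $r$ is neither $p'$ nor $q'$, so $r\notin[p',q']$.
Thus $p'$ or $q'$ lies strictly between $-r$ and~$r$.
That endpoint is in $X$, contrary to the minimality of~$m$.

Next, we find a set $K$ and a signed permutation with the following properties.
\begin{enumerate}[\qquad\rm(i)]
\item\label{K set}
$K$ contains $p$, $r$, and $q$, and is disjoint from $L'\cup R'$.
\item\label{K place}
$K$ occupies three adjacent positions after $0$, or the five central positions.
\item\label{K sides}
$L\setminus K$ precedes $K$, and $R\setminus K$ follows~$K$.
\end{enumerate}

\medskip
\noindent
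\textbf{Case 1.}
The numbers $|p|$, $|q|$, and $m$ are distinct.
Take $K=\set{p,r,q}$, so that \eqref{K set} holds.
By the claim and Proposition~\ref{sign free}, $K\cup R$ is sign-free.
Thus some signed permutation ends with the elements of $K$ followed by those of $R\setminus K$, and it satisfies \eqref{K place} and~\eqref{K sides}.

\medskip
\noindent
\textbf{Case 2.}
Either $p=-q$ or $-r\in\set{p,q}$.
Then $[-m,m]\subseteq[p,q]$.
Take $K=\set{0,\pm m,\pm N}$, where $N=\max(-p,q)>m$.
By the minimality of $m$, every nonzero integer in $(-m,m)$ lies in $(p',q')$.
If $\beta$ is ordinary, it follows that $m=1$.
Otherwise, it follows that $[-m,m]\subseteq[p',q']$, so $r$ is an endpoint of~$\beta$.
The other endpoint is then $-r$.
Indeed, this is clear if $-r\in\set{p,q}$, and if $p=-q$ then $0\notin L\cup R$, so $\beta$ cannot be overlapping.
To summarize, either $\beta$ is ordinary and $m=1$, or $\beta$ is symmetric with endpoints~$\pm m$.
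Both alternatives give~\eqref{K set}.

Furthermore, $L\setminus\set0$ is sign-free.
If $p=-q$, this holds because $L=-R$.
If $-r\in\set{p,q}$, then two opposite nonzero elements of $L$ would lie in $(-m,m)$.
Then $m>1$, so $\beta$ would be symmetric and both elements would lie in the sign-free set $L'=-R'$.
Since $R$ is also sign-free and is disjoint from $L$, the set $M=(R\cup(-L))\setminus K$ is sign-free.
Thus some signed permutation has $K$ in the five central positions and $M$ after them, and it satisfies \eqref{K place} and~\eqref{K sides}.

\medskip
In both cases, the rearrangements of $K$ form a polygon, as in Section~\ref{weak sec}, and \eqref{K sides} holds throughout the polygon.
Take any signed permutation with a descent labeled $\alpha$, and arrange $K$ in the order in which its elements occur there.
By~\eqref{K sides}, the resulting element of the polygon also has a descent labeled~$\alpha$.
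Since $p<r<q$, the elements $p$ and $q$ are not neighbors in $K$, so $\alpha$ is carried by a side edge.

By~\eqref{K set}, there are neighbors $u<v$ in $K$ with $p\le u\le p'<q'\le v\le q$, and necessarily $v-u<q-p$.
The bottom edge that exchanges them carries a label $\gamma$ with endpoints $u$ and~$v$.
Since $L'\subseteq L\setminus K$ and $R'\subseteq R\setminus K$, property \eqref{K sides} gives $\beta\preceq\gamma$.
A congruence that contracts $\beta$ therefore contracts $\gamma$ by induction, and then contracts $\alpha$ by Propositions~\ref{polygon} and~\ref{same label}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\beta$ and $\alpha$ be labels carried by the edges below $j_1$ and $j_2$, respectively.
Let $U$ be the set of labels $\gamma$ with $\gamma\preceq\alpha$ or $\gamma\preceq-\alpha$.
By Proposition~\ref{dictionary}, we must show that $j_1$ forces $j_2$ if and only if $\beta\in U$.
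If $\beta\in U$, then $j_1$ forces $j_2$ by Proposition~\ref{cut}.
If $\beta\notin U$, then Proposition~\ref{construct} provides a congruence that contracts $j_1$ but not~$j_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cong cor}]
The first assertion is Propositions~\ref{construct} and~\ref{cut}, translated by Proposition~\ref{dictionary}.
For the second, $\pi$ is the bottom of its class exactly when no edge $\pi'\covered\pi$ is contracted.
By Proposition~\ref{same label}, this happens exactly when every symmetric arc and pair in $\delta(\pi)$ belongs to~$U$.
\end{proof}

\begin{remark}\label{order of cuts}
The order of the cuts matters.
In $B_4$, take
\[\alpha=(-3,4,\set{-2,-1,0,1,3},\set2)\quad\text{and}\quad\beta=(-2,1,\set{-1,0},\emptyset).\]
The construction in Case~1 cannot cut $\alpha$ at $-2$, since $2\in R$.
The rule in the proof selects $r=1$ and produces $\gamma=(-3,1,\set{-2,-1,0},\emptyset)$.
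The obstruction is now gone, and the next step cuts $\gamma$ at $-2$ to produce~$\beta$.
\end{remark}

\begin{remark}\label{orbifold}
The orbifold version \cite[Theorem~5.9]{BRT} is Theorem~\ref{main} with the arcs drawn modulo the half turn.
In that translation, the last two conditions of \cite[Definition~5.7]{BRT}, on a long subarc $\alpha'$ of a long arc, should be read as $p'\notin R(\alpha')$ and $q'\notin L(\alpha')$.
They are printed with the larger arc in place of $\alpha'$, which would exclude the forcing relation in Remark~\ref{order of cuts}.
\end{remark}

\end{document}
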